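\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\F}{{\mathcal F}}

\begin{document}

\title[Growth of the number of isotopy classes]{Growth of the number of isotopy classes of Morse polynomials and morsifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the order of growth of the number of isotopy classes of real Morse polynomials of degree $d$ in $n\ge 2$ variables: its logarithm lies between two positive multiples of $d^n$. The same is true for the sum of the Betti numbers of all these classes. We also prove that the complement of the caustic of an {\em arbitrary} real function singularity in $n$ variables with finite Milnor number $\mu$ has total Betti number at most $C_n^{\mu}$, and that exponentially many components do occur for Brieskorn--Pham singularities with large exponents.
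The main tools are an estimate for the homology of projections of real algebraic sets and the intersection graphs of vanishing cycles.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
A function depending on parameters can degenerate in two basic ways: its zero level can become singular, or one of its critical points can cease to be Morse. The corresponding sets of parameters are the {\em discriminant} and the {\em caustic}. For polynomials of a given degree, the components of the complement of the discriminant are the subject of Hilbert's 16th problem. The classification of Morse polynomials was proposed as a relative of this problem by V.~Arnold \cite{AN}.

V.~Vassiliev has listed the components of the complement of the caustic in the first difficult cases. There are 71 of them for quartics on $\R^2$ \cite{Vplane}, and 37 for cubics on $\R^3$ \cite{Vspace}. His proofs depend on the covering property of the Lyashko--Looijenga map, which is not available for higher degrees and dimensions. We determine how the answer grows with the degree in every dimension.

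\begin{definition} \rm
A polynomial $\R^n\to\R$ is {\em Morse} if it has no degenerate real critical points. Its principal homogeneous part is {\em non-discriminant} if the origin is the only critical point of this part in $\C^n$. We denote by ${\mathcal M}(n,d)$ the space of Morse polynomials of degree $d$ with non-discriminant principal parts. Its connected components are the {\em isotopy classes}, and their number is denoted by $M(n,d)$.
\end{definition}

We write $b(X)$ for the sum of the rational Betti numbers of a space $X$.

\begin{theorem}
\label{tglob}
For any $n\ge 2$ there are positive constants $c_n$ and $c'_n$ such that for all sufficiently large $d$
$$ c_n d^n \ \le\ \log M(n,d)\ \le\ \log b({\mathcal M}(n,d))\ \le\ c'_n d^n .$$
The lower bound holds with $c_n=\frac12(8n)^{-n}$, even if we count only the classes of polynomials all of whose critical points are real.
\end{theorem}

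For $n=1$ the number $M(n,d)$ grows only linearly. Growth questions for nonsingular projective hypersurfaces were raised by S.~Orevkov and V.~Kharlamov \cite{OK}, who placed the logarithm of the number of rigid isotopy classes between multiples of $d^n$ and $d^n\log d$. Their upper bound uses only the degree of the bifurcation hypersurface. It carries over to caustics, with the same factor $\log d$. Their lower bound does not carry over, since it uses the topology of the zero set, which can change during an isotopy of Morse polynomials.

\subsection{Local theory of caustics}
By a {\em singularity} we mean a germ $\varphi:(\R^n,0)\to(\R,0)$ with $d\varphi(0)=0$ and finite Milnor number $\mu$. Such a germ is equivalent to a polynomial, so we assume it analytic. The {\em local complement} of its caustic consists of the small parameter values of a versal deformation for which all real critical points near the origin are Morse. Its homotopy type does not depend on the choice of the versal deformation, see \cite{AVGZ1}. The local complement of the discriminant is defined similarly.

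The components of the local complements of caustics are known for simple singularities \cite{Sed1}, \cite{Sed2}, \cite{Vcau}, and the parabolic ones are treated in \cite{Vplane}, \cite{Vspace}, \cite{VJ10}. For a general singularity, finite determinacy and the standard estimates \cite{Mil} give the bound $\exp(O(n\mu\log\mu))$. The true bound is exponential in $\mu$.

\begin{theorem}
\label{tloc}
For any $n$ there is a constant $C_n$ such that the local complement of the caustic of any singularity in $n$ variables with Milnor number $\mu$ has total Betti number at most $C_n^{\mu}$. In particular, it has at most $C_n^\mu$ components. The same holds for the local complements of the discriminant and of the union of the caustic and the discriminant. One can take $\log C_n=O(n\log (n+1))$.
\end{theorem}

Adding a nondegenerate quadratic form in new variables does not change these sets, so $n$ can be replaced by the corank if the latter is positive. For every $n\ge 2$ the exponential order is attained.

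\begin{theorem}
\label{tpham}
For any $n\ge 2$ there is a number $d(n)$ such that, if $d_1,\dots,d_n\ge d(n)$, then the local complement of the caustic of the singularity $\pm x_1^{d_1}\pm\dots\pm x_n^{d_n}$ has at least $\exp(c_n\mu)$ components. Here $\mu=\prod(d_i-1)$ and $c_n=\frac12(8n)^{-n}$.
\end{theorem}

We do not obtain lists of the components, and the constants in our upper and lower bounds are far apart.

\subsection{About the methods}
A caustic is the projection of an algebraic set along the argument space. Computing the homology of such an image from multiple fibre products is the method of simplicial resolutions \cite{Vbook}, \cite{GM}. It was applied to quantitative questions in \cite{GVZ}, and S.~Basu and C.~Riener \cite{BR} improved the resulting bounds by using the symmetry of the fibre products. Their estimate is designed for a fixed degree, and in our range it retains a logarithm in the exponent. We remove the logarithm by a weighted B\'ezout count, in which every configuration of $j$ points is found $j!$ times. (A factorial is also gained from symmetry in the Betti number bounds of \cite{Saw}.)

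For Theorem \ref{tloc} we also need, as an intermediate step, a polynomial representative of the singularity of degree $O(\mu^{1/n})$. E.~Shustin \cite{Sh} constructed such representatives for $n=2$ and for the classes $A_k$, and conjectured that they always exist. We follow his plan of interpolating on a generically embedded finite scheme, and prove the form that we need by a differentiation argument of Terracini type.

The lower bounds use Vassiliev's D-graph invariant. We construct polynomials with many independent local modifications, and show that the abstract graph remembers where the modifications were made.

\subsection{On the structure of the work}
The invariant is described in \S\ref{sinv}. The estimate for projections is proved in \S\ref{sfund}, and the upper bounds are deduced from it in \S\ref{supper}. The lower bounds are proved in \S\ref{slower}, which depends only on \S\ref{sinv}.

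\subsection*{A notation} We write $b_q$ for the rational Betti numbers. Cohomology groups are taken with rational coefficients. If the symmetric group $S(k)$ acts on a vector space $H$, then $H^{\rm alt}$ is the subspace on which it acts by the sign character.

\section{Main invariant}
\label{sinv}

\subsection{Functions with only real critical points}
\label{stot}
In this section $f$ is either a polynomial with a non-discriminant principal part, or a small perturbation of a singularity. In the second case we consider only the points of a fixed Milnor ball. We call $f$ {\em totally real} if all its complex critical points are real. For the facts on vanishing cycles used below see \cite{AVGZ2}.

A totally real function has no critical values in the upper half-plane. Therefore the reduced integer homology groups $\tilde H_{n-1}(f^{-1}(z))$, ${\rm Im}\, z>0$, are canonically identified with each other. We denote this lattice, with its intersection form, by $H(f)$. The Milnor fibre of a critical point $c$, taken over a point of the upper half-plane close to $f(c)$, defines a sublattice $H_c(f)\subset H(f)$. If $c$ is Morse, then $H_c(f)$ is generated by the vanishing cycle $\Delta_c$, which is defined up to sign.

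Let $g$ be a small perturbation of $f$ whose critical points close to $c$ are all real and Morse. Their vanishing cycles can be constructed inside the Milnor fibre of $c$, along paths in the upper half-plane. These cycles form a basis of $H_c(f)$. Up to signs, they stay the same when $g$ is deformed through small perturbations with this property. If $g$ is totally real, then under the natural identification $H(g)=H(f)$ they coincide with the corresponding cycles $\Delta_{c'}$ of $g$, since a path in the upper half-plane is determined up to homotopy by its endpoints.

\begin{definition} \rm
Let $f$ be a totally real Morse function. The vertices of the graph $\Gamma(f)$ are the critical points of $f$, marked by their Morse indices. Two different vertices $c,c'$ are adjacent if $\langle\Delta_c,\Delta_{c'}\rangle\ne0$. An edge is {\em strong} if the Morse indices of its ends differ by exactly 1.
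\end{definition}

This is the D-graph of \cite{Vplane}, \cite{Vspace}, with integer Morse indices at the vertices and with the orientations, signs and multiplicities of the edges forgotten.

\begin{proposition}[cf. \cite{Vplane}, \cite{Vspace}]
\label{pinv}
The graph $\Gamma(f)$ is connected. Its isomorphism class, as a marked graph, is an invariant of the component of the complement of the caustic that contains $f$.
\end{proposition}

\noindent
{\it Proof.} Along a path of Morse functions the real critical points persist and keep their indices, so all functions of the path are totally real. By the above, the cycles $\pm\Delta_c$ are locally constant along the path. If the critical values are distinct, which can be achieved by a small perturbation, then these cycles form a distinguished basis. The Dynkin diagram of such a basis is connected \cite{Gab2}, \cite{Laz}. \hfill $\Box$

\subsection{Sums of polynomials in one variable}
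Let $Q_i$, $i=1,\dots,n$, be a real polynomial of degree $d_i$ in one variable with $d_i-1$ distinct real critical points, numbered from left to right. The critical points of $Q_1(x_1)+\dots+Q_n(x_n)$ then correspond to the points of the grid
$$\U=\{1,\dots,d_1-1\}\times\dots\times\{1,\dots,d_n-1\}.$$
Distances in $\U$ are measured in the norm $\max|u_i|$. Two points of $\U$ are {\em lattice neighbors} if they differ in exactly one coordinate, and by 1 in it.

\begin{proposition}
\label{pgrid}
Adjacent vertices of $\Gamma(Q_1+\dots+Q_n)$ are at distance 1 from each other. Two vertices are joined by a strong edge if and only if they are lattice neighbors.
\end{proposition}

\noindent
{\it Proof.} Let $n=1$. The preimage of the upper half-plane has one component adjacent to each interval of monotonicity of $Q_1$. The $j$th vanishing cycle is the difference of the points of the fibre lying in the components adjacent to the $j$th and $(j+1)$st intervals. So the graph is a chain, and each edge joins a minimum to a higher maximum.

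For general $n$ we apply Gabrielov's theorem on direct sums (\cite{Gab1}, see also \cite{AVGZ2}, Chapter 2). Multiplying the summands by positive constants is an isotopy. So we can give them widely different scales, and then the paths of that theorem are our paths in the upper half-plane. Consider two different basic cycles and the factors in which they differ. By the theorem, if the critical values in all these factors are ordered in the same way, then the intersection index is, up to sign, the product of the intersection indices in these factors. Otherwise it is zero.

Thus two vertices are adjacent exactly when they are at distance 1 and one of them is obtained from the other by replacing some minima with maxima. The number of these replacements is the difference of the Morse indices. \hfill $\Box$

\section{Fundamental lemma}
\label{sfund}

\begin{lemma}
\label{lfund}
Let $a$ and $D$ be positive integers, and let $g(x,t)$ be a real polynomial on $\R^n\times\R^N$ of degree at most $aD$ in $x$ and at most $a$ in $t$. Let $\rho(t)$ be a real polynomial of degree at most $r$ that depends on only $N'$ of the coordinates. For a closed ball $K\subset\R^n$ centered at the origin and numbers $R,\delta>0$, put
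$$U=\{t\in\R^N:\ |t|<R,\ \ \rho(t)^2>\delta,\ \ g(x,t)\ne0\ \mbox{ for all }x\in K\}.$$
Then, with $A=4a+1$,
\begin{equation}
\label{efund}
b(U)\ \le\ 2\,(r+1)^{N'+1}\left(eA\left(1+\frac{A^{n+1}D^n}{N+2}\right)\right)^{N+2}.
\end{equation}
\end{lemma}

The essential point is that $D^n$ is divided by $N+2$. We need two auxiliary statements. For a map $X\to Y$, denote by $X^{(k)}$ the fibre product of $k$ copies of $X$ over $Y$, with its natural action of $S(k)$.

\begin{proposition}[cf. \cite{GM}, \cite{GVZ}, \cite{BR}]
\label{palt}
For a continuous semialgebraic surjection $X\to Y$ of compact semialgebraic sets,
$$b_q(Y)\le\sum_{k=1}^{q+1}\dim H^{q+1-k}(X^{(k)})^{\rm alt}.$$
\end{proposition}

\noindent
{\it Proof.} Let $J$ be the fibrewise join of $p=q+2$ copies of $X$ over $Y$. The fibres of $J\to Y$ are joins of $p$ non-empty sets, so they are $q$-connected. By the Vietoris--Begle theorem $H^q(Y)$ embeds in $H^q(J)$, and its image consists of $S(p)$-invariant classes.

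Stratify $J$ by the number $k$ of non-zero barycentric coordinates. The $k$th stratum consists of $\binom pk$ copies of the product of $X^{(k)}$ and an open $(k-1)$-simplex. The group $S(p)$ permutes these copies transitively. The stabilizer of a copy acts on it through $S(k)$, changing the orientation of the simplex by the sign character. Hence the invariant part of the $q$th compactly supported cohomology group of the stratum is $H^{q+1-k}(X^{(k)})^{\rm alt}$. Taking invariants is exact over ${\mathbb Q}$, so the exact sequences of the stratification give the inequality. \hfill $\Box$

\begin{proposition}
\label{pbez}
Let the coordinates of $\C^M$ have positive integer weights $\omega_1,\dots,\omega_M$. A system of $M$ polynomial equations of weighted degrees at most $\delta_1,\dots,\delta_M$ has at most $\prod\delta_i/\prod\omega_i$ isolated solutions.
\end{proposition}

\noindent
{\it Proof.} Translations do not raise weighted degrees, so we can assume that no isolated solution has a zero coordinate. Substitute $\zeta_i^{\omega_i}$ for the $i$th coordinate. Each isolated solution gives $\prod\omega_i$ isolated solutions of a system of ordinary degrees at most $\delta_i$. Now apply the B\'ezout inequality (\cite{Ful}, Example 12.3.1). \hfill $\Box$
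\medskip

\noindent
{\it Proof of Lemma \ref{lfund}.} {\it Step 1: reduction to a projection.} Put $L=N+2$ and $\tau=(t,s_1,s_2)\in\R^L$. For almost all $R_1\in(0,R)$ and $\delta_1>\delta$, the equations
$$|t|^2+s_1^2=R_1^2,\qquad \rho(t)^2-s_2^2=\delta_1$$
define a closed orientable $N$-dimensional manifold $M$. Let $Y\subset M$ be the set of points such that $g(x,t)=0$ for some $x\in K$. The image $U_1\subset U$ of $M\setminus Y$ under $\tau\mapsto t$ is a retract of $M\setminus Y$: it is identified with the part where $s_1,s_2\ge0$. By Lefschetz duality
$$b(U_1)\le b(M\setminus Y)\le b(M)+b(Y).$$
Every compact subset of $U$ lies in some $U_1$, and $M$ is the set $Y$ for $g\equiv0$. So it suffices to bound $b(Y)$ by one half of the right side of (\ref{efund}).

Let $R_K$ be the radius of $K$, and let $z=(x,\xi)\in\R^{n+1}$. Put
$$\theta(\tau)=(|t|^2+s_1^2-R_1^2)^2+(\rho(t)^2-s_2^2-\delta_1)^2,$$
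$$G(z,\tau)=g(x,t)^2+(|x|^2+\xi^2-R_K^2)^2 .$$
Then $Y$ is the projection of the compact set $X=\{\theta+G=0\}$. The fibre product $X^{(k)}$ is the zero set of the proper non-negative $S(k)$-invariant polynomial
$$\Psi=\theta(\tau)+G(z_1,\tau)+\dots+G(z_k,\tau).$$
Since $\dim Y\le N$, Proposition \ref{palt} gives
\begin{equation}
\label{esum}
b(Y)\le\sum_{k=1}^{L}\dim H^*(X^{(k)})^{\rm alt}.
\end{equation}

Give the coordinates $x_i$ the weight 1, and give $\xi$ and the coordinates of $\tau$ the weight $D$. The weighted degree of $G$ is at most $4aD=(A-1)D$.
\smallskip

{\it Step 2: an invariant Morse function.} Fix $k$, and take $\varepsilon>0$ smaller than all positive critical values of $\Psi$. Then $V=\{\Psi\le\varepsilon\}$ is a compact invariant manifold with boundary, and the inclusion $X^{(k)}\subset V$ induces an isomorphism in cohomology. Put
$$\tilde G=G+\eta\,(x_1^{AD}+\dots+x_n^{AD}+\xi^A)+\langle\beta,z\rangle,\qquad
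\tilde\Psi=\theta(\tau)-\langle\lambda,\tau\rangle+\sum_{i=1}^k\tilde G(z_i,\tau),$$
where $\eta\ne0$, $\beta\in\R^{n+1}$ and $\lambda\in\R^L$ are small. We claim that $\beta$ and $\lambda$ can be chosen so that all real critical points of $\tilde\Psi$ are nondegenerate, and at each of them every $z_i$ is a nondegenerate critical point of $\tilde G(\cdot,\tau)$.

For every $\tau$, the function $\tilde G(\cdot,\tau)$ has finitely many critical points, because its weighted principal part has an isolated critical point. By the theorems of Sard and Fubini we can choose $\beta$ so that $\tilde G(\cdot,\tau)$ is Morse for almost all $\tau$, and hence for all $\tau$ outside a semialgebraic set of dimension less than $L$.

Let $Z$ be the set of real tuples $(\tau,z_1,\dots,z_k)$ in which all $z_i$ are critical points of $\tilde G(\cdot,\tau)$. The tuples with some degenerate $z_i$ form a semialgebraic set $Z_0$ of dimension less than $L$. Its complement $Z\setminus Z_0$ is a manifold on which $\tau$ is a local coordinate system. The critical points of $\tilde\Psi$ are the preimages of $\lambda$ under the map
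$$Z\to\R^L,\qquad(\tau,z_1,\dots,z_k)\mapsto\frac{\partial\theta}{\partial\tau}+\sum_i\frac{\partial\tilde G}{\partial\tau}(z_i,\tau).$$
Choose $\lambda$ outside the image of $Z_0$ and regular for the restriction of this map to $Z\setminus Z_0$. This proves the claim.

For small $\eta,\beta,\lambda$, the gradient of $\tilde\Psi$ points outward along $\partial V$, so Morse theory applies to $\tilde\Psi$ on $V$. Each $S(k)$-orbit of critical points contributes a representation induced from a one-dimensional representation of the stabilizer. By Frobenius reciprocity this contains the sign character at most once. Hence $\dim H^*(X^{(k)})^{\rm alt}$ does not exceed the number of orbits of real critical points of $\tilde\Psi$.
\smallskip

{\it Step 3: counting the orbits.} An orbit consists of a point $\tau$ and an unordered set of $j$ distinct points $z$, taken with positive multiplicities whose sum is $k$. Number these points in any of the $j!$ possible ways. We obtain a sequence of multiplicities $(k_1,\dots,k_j)$ and a solution of the system
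\begin{equation}
\label{esys}
\frac{\partial\tilde G}{\partial z}(z_i,\tau)=0\quad(i=1,\dots,j),\qquad
\frac{\partial\theta}{\partial\tau}+\sum_{i=1}^jk_i\frac{\partial\tilde G}{\partial\tau}(z_i,\tau)=\lambda .
\end{equation}
Different orbits or numberings give different such data. The solution is isolated in the complex domain. Indeed, near it the first group of equations determines the $z_i$ as holomorphic functions of $\tau$, and the second group is then nondegenerate by the choice of $\lambda$.

The system (\ref{esys}) has $nj$ unknowns of weight 1 and $j+L$ unknowns of weight $D$. Its equations have weighted degrees at most $AD$, with at most $N'+1$ exceptions. These are the derivatives with respect to $s_2$ and the variables of $\rho$, whose weighted degrees are at most $(r+1)AD$. By Proposition \ref{pbez}, the number of isolated solutions is at most
$$(r+1)^{N'+1}A^LE^j,\qquad\mbox{where }E=A^{n+1}D^n.$$
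There are $\binom{k-1}{j-1}$ sequences $(k_1,\dots,k_j)$, and $\sum_{k\le L}\binom{k-1}{j-1}=\binom Lj$. So (\ref{esum}) gives
$$b(Y)\le(r+1)^{N'+1}A^L\sum_{j=1}^L\binom Lj\frac{E^j}{j!}.$$
Since $1/j!\le e^L/L^j$, the last sum is at most $e^L(1+E/L)^L$. \hfill $\Box$

\section{Upper bounds}
\label{supper}

Let $F(x,t)$ be a family of polynomials of degree at most $D$ in $x$ whose coefficients are affine functions of $t$. Let $\mathrm{Hess}\,F$ be its Hessian determinant with respect to $x$. The caustic, the discriminant and their union are the projections of the real zero sets of the polynomials
\begin{equation}
\label{eg}
|\nabla_xF|^2+(\mathrm{Hess}\,F)^2,\qquad|\nabla_xF|^2+F^2,\qquad|\nabla_xF|^2+(F\cdot\mathrm{Hess}\,F)^2 .
\end{equation}
All three satisfy the conditions of Lemma \ref{lfund} with $a=2n+2$. So in this section $A=8n+9$.

\subsection{Proof of the upper bound in Theorem \ref{tglob}}
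Let $t$ be the collection of all $N=\binom{n+d}n$ coefficients of a polynomial of degree at most $D=d$. Let $\rho$ be the resultant of the partial derivatives of its homogeneous part of degree $d$. It has degree $r=n(d-1)^{n-1}$ and depends on $N'=\binom{n+d-1}{n-1}$ variables.

All critical points of all polynomials with $|t|\le R$ and $\rho^2\ge\delta$ lie in some ball $K$. Hence the part of ${\mathcal M}(n,d)$ where $|t|<R$ and $\rho^2>\delta$ is a set $U$ as in Lemma \ref{lfund}, defined by the first polynomial (\ref{eg}). Every compact subset of ${\mathcal M}(n,d)$ lies in such a part, so the bound (\ref{efund}) holds for ${\mathcal M}(n,d)$. Since $d^n\le n!\,N$, we get
$$\log b({\mathcal M}(n,d))\le(N+2)\log\left(eA(1+A^{n+1}n!)\right)+O(d^{n-1}\log d)=O(d^n). \eqno\Box$$

\subsection{Polynomial representatives of singularities}
Let ${\mathcal O}$ be the ring of real analytic germs at $0\in\R^n$, and $\m$ its maximal ideal.

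\begin{lemma}
\label{lgen}
Let $I\subset\m^2$ be an ideal of finite codimension $\ell$ in ${\mathcal O}$. There are local coordinates $y_1,\dots,y_n$ such that the polynomials in them of degree less than $2(n!\,\ell)^{1/n}$ span ${\mathcal O}/I$.
\end{lemma}

\noindent
{\it Proof.} For $y\in(\m/I)^n$, let $T_k(y)$ be the linear map $P\mapsto P(y)$ from the space of polynomials of degree at most $k$ to ${\mathcal O}/I$. Let $V_k$ be its image. Let $k_0$ be the least number such that $\binom{n+k_0}n>\ell$. Then $\ell\ge\binom{n+k_0-1}n\ge k_0^n/n!$.

Choose $y$ so that its linear parts are independent, and the rank of $T_k(y)$ is the greatest possible for every $k\le2k_0$. These are finitely many non-empty Zariski open conditions. Any lift of $y$ to $\m^n$ is a coordinate system.

Let $k\le2k_0$, $P\in\ker T_k(y)$ and $v\in\m/I$. The rank of $T_k$ is constant near $y$. So $P$ extends to a smooth family $P_s$ of polynomials of degree at most $k$ such that $P_s(y_1,\dots,y_i+sv,\dots,y_n)=0$. Differentiating at $s=0$ gives
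\begin{equation}
\label{eterr}
v\cdot(\partial_iP)(y)\in V_k .
\end{equation}

Let ${\mathcal J}_k$ be the space of forms $G$ of degree $k$ such that $G(y)\in V_{k-1}$. The sum ${\mathcal J}$ of these spaces is an ideal of the polynomial ring. Every $G\in{\mathcal J}_k$ is the part of degree $k$ of some $P\in\ker T_k(y)$. Applying (\ref{eterr}) with $v=q(y)$, we find that
\begin{equation}
\label{estep}
G\in{\mathcal J}_k,\ \ k\le2k_0\quad\Longrightarrow\quad q\,\partial_iG\in{\mathcal J}_{k+1}\ \mbox{ for every quadratic form }q .
\end{equation}

The map $T_{k_0}(y)$ has a kernel, so there is a non-zero form $G\in{\mathcal J}_k$ with $1\le k\le k_0$. We show by induction on $j\le k$ that $p\,\partial^\alpha G\in{\mathcal J}$ for all multi-indices $\alpha$ with $|\alpha|=j$ and all forms $p$ of degree $2j$. If this holds for some $j<k$, then by (\ref{estep}) the ideal ${\mathcal J}$ contains
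$$q\,\partial_i(p\,\partial^\alpha G)=(q\,\partial_ip)\,\partial^\alpha G+qp\,\partial_i\partial^\alpha G .$$
The first summand lies in ${\mathcal J}$, because $q\,\partial_ip$ is a form of degree $2j+1$. Hence so does the second one. The products $qp$ span all forms of degree $2j+2$, which completes the induction.

Some derivative of $G$ of order $k$ is a non-zero constant. Thus ${\mathcal J}$ contains all forms of degree at least $2k$. Since $y$ generates the algebra ${\mathcal O}/I$, it follows that $V_{2k-1}={\mathcal O}/I$. \hfill $\Box$

\begin{proposition}[cf. \cite{Sh}]
\label{pmodel}
Any singularity $\varphi$ with Milnor number $\mu$ is equivalent to a singularity with a miniversal deformation
$$F(x,t)=F_0(x)+t_1\varphi_1(x)+\dots+t_\mu\varphi_\mu(x),$$
where $F_0,\varphi_1,\dots,\varphi_\mu$ are real polynomials of degree less than $(n+5)\mu^{1/n}$.
\end{proposition}

\noindent
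{\it Proof.} Let $J$ be the Jacobian ideal of $\varphi$, and let $I=\m J^2$. The ${\mathcal O}/J$-module $J/J^2$ has $n$ generators, and $\dim J^2/I\le\binom{n+1}2$. So the codimension $\ell$ of $I$ is at most $(n+1)\mu+\binom{n+1}2\le\binom{n+2}2\mu$. Hence
$$n!\,\ell\le3\cdot4\cdots(n+2)\,\mu\le\left(\frac{n+5}2\right)^n\mu .$$
In the coordinates given by Lemma \ref{lgen}, the polynomials of degree less than $(n+5)\mu^{1/n}$ span ${\mathcal O}/I$. Choose such a polynomial $F_0$ with $F_0-\varphi\in I$.

By Tougeron's lemma \cite{Tou}, $F_0$ is equivalent to $\varphi$. We recall the argument. Write $F_0-\varphi=\nabla\varphi^{T}B\,\nabla\varphi$, where the matrix $B$ has entries in $\m$. Write $\varphi(x+h)=\varphi(x)+\nabla\varphi^Th+h^TR(x,h)h$. The implicit function theorem gives a matrix $S(x)$ with $S(0)=0$ and $S+S^TR(x,S\nabla\varphi)S=B$. Then $F_0(x)=\varphi(x+S\nabla\varphi)$, and $x\mapsto x+S\nabla\varphi$ is a local diffeomorphism.

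The Jacobian ideal of $F_0$ is contained in $J$ and has the same codimension, so it equals $J$. Since $I\subset J$, a basis $\varphi_1,\dots,\varphi_\mu$ of ${\mathcal O}/J$ can be chosen among monomials of degree less than $(n+5)\mu^{1/n}$. \hfill $\Box$

\subsection{Proof of Theorem \ref{tloc}}
Take the deformation of Proposition \ref{pmodel}. Let $K$ be a small ball around the origin, and let $R$ be much smaller than its radius. Each of the three local complements is then a set $U$ as in Lemma \ref{lfund}, defined by one of the polynomials (\ref{eg}), with $\rho\equiv1$, $\delta=\frac12$ and $r=N'=0$. Here $N=\mu$ and $D^n\le(n+5)^n\mu$. Therefore
$$b(U)\le2\left(eA\left(1+A^{n+1}(n+5)^n\right)\right)^{\mu+2},\qquad A=8n+9 .$$
Since $\mu+2\le3\mu$, this has the required form. \hfill $\Box$

\section{Polynomials with only real critical points}
\label{slower}

Fix $n\ge2$, exponents $d_1,\dots,d_n\ge56$, and a polynomial $f_*=\sum\pm x_i^{d_i}$. Put $\mu=\prod(d_i-1)$ and $k_i=\lfloor d_i/(8n)\rfloor$, and assume that all $k_i\ge1$.

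Let $\F$ be the space of real polynomials obtained from $f_*$ by adding monomials $x^\alpha$ with $\sum\alpha_i/d_i<1$. The rescaling $f\mapsto\varepsilon f(\varepsilon^{-1/d_1}x_1,\dots,\varepsilon^{-1/d_n}x_n)$, $\varepsilon\to+0$, turns the elements of any compact subset of $\F$ into small perturbations of the singularity $f_*$, with all $\mu$ critical points close to the origin. So \S\ref{sinv} applies to them.

\begin{proposition}
\label{pmany}
The totally real Morse polynomials in $\F$ have at least
$$\frac{2^{\,k_1\cdots k_n}}{\mu\,(2n)^{\kappa}},\qquad\kappa=2\mu\sum_{i=1}^n\frac1{d_i-1},$$
pairwise non-isomorphic marked graphs $\Gamma(f)$.
\end{proposition}

We construct $2^{k_1\cdots k_n}$ polynomials in \S\S\ref{sstart}--\ref{ssecond}, and compare their graphs in \S\S\ref{sgraphs}--\ref{ssep}.

\subsection{The initial polynomial}
\label{sstart}
Put $\nu_1=2$, $\nu_2=3$, and $\nu_i=1$ for $i\ge3$. Choose a real polynomial $P_i$ with leading term $\pm x_i^{d_i}$ as in $f_*$, whose derivative has only real roots, arranged as follows. List the roots in increasing order, with multiplicities, at the places $1,\dots,d_i-1$. For each $j=1,\dots,k_i$, the places $12j+5,\dots,12j+4+\nu_i$ are occupied by one root $a_{ij}$ of multiplicity $\nu_i$. All other roots are simple. There is enough room, since $12(k_i+1)+1\le d_i-1$.

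The polynomial $f_0=P_1(x_1)+\dots+P_n(x_n)\in\F$ is totally real. We call its $k_1\cdots k_n$ critical points $(a_{1j_1},\dots,a_{nj_n})$ the {\em sites}. At each site $f_0$ has a singularity of class $E_6$: up to an additive constant it is equivalent to the sum of $x^3\pm y^4$ and a nondegenerate quadratic form in the other variables.

\begin{lemma}[see \cite{AC}, \cite{Vcau}]
\label{le6}
A singularity of class $E_6$ has two totally real Morse perturbations with different collections of Morse indices.
\end{lemma}

\noindent
{\it Proof.} It suffices to consider $x^3+y^4$. The polynomial $x^3-x+y^4-y^2$ has two minima, three saddlepoints and a maximum. The polynomial $x^3-3xy^2+y^4$ has two minima $(\frac32,\pm\frac32)$ and a point of class $D_4^-$ at the origin. Adding $\varepsilon(x^2+y^2)$ with small $\varepsilon>0$ splits this point into a minimum and three saddlepoints. Both polynomials can be rescaled to small perturbations of $x^3+y^4$. \hfill $\Box$

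\subsection{Perturbation outside the sites}
The polynomial $f_0$ has many other degenerate critical points. We first split them, leaving the sites intact.

For a root $c$ of $P_i'$, let $\alpha_i(c)$ be the first non-zero Taylor coefficient of $P_i'$ at $c$. By interpolation, choose polynomials $p_1$ and $p_2$ with $\deg p_i\le2k_i$ such that for all $j$
$$p_1'(a_{1j})=-\alpha_1(a_{1j}),\qquad p_2'(a_{2j})=0,\qquad p_2''(a_{2j})=-\alpha_2(a_{2j}).$$
The polynomial
$$h=\sum_{i=1}^n\prod_{j=1}^{k_i}(x_i-a_{ij})^6$$
vanishes to order 6 at the sites and is positive at all other real points. For $\tau\in[0,1]$ put $h_\tau=\tau+(1-\tau)h$ and
$$f_{s,\tau}=f_0+s\,h_\tau\cdot\left(p_1(x_1)+p_2(x_2)\right).$$
The added monomials satisfy $\sum\alpha_i/d_i\le1/n$, so $f_{s,\tau}\in\F$.

\begin{lemma}
\label{lsplit}
Let $s>0$ be small enough, and let $c$ be a critical point of $f_0$. Suppose that either $\tau=1$, or $\tau\in[0,1]$ and $c$ is not a site. Then all critical points of $f_{s,\tau}$ close to $c$ are real and Morse.
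\end{lemma}

\noindent
{\it Proof.} In both cases $h_\tau(c)\ge\mbox{const}>0$. Let $e_i$ be the multiplicity of $c_i$ as a root of $P_i'$. Substitute $x=c+\sqrt s\,X$, and divide $\partial f_{s,\tau}/\partial x_i$ by $s^{e_i/2}\alpha_i(c_i)$. If $e_i>1$, then $c_i$ is one of the $a_{ij}$, and so $\partial h_\tau/\partial x_i=O(|x_i-c_i|^5)$. Hence, as $s\to0$, the quotient tends to
$$X_i,\qquad X_i^2-h_\tau(c),\qquad X_i^3-h_\tau(c)X_i$$
for $e_i=1,2,3$ respectively. The convergence is locally uniform in $X\in\C^n$ and uniform in $\tau$. The limit system has $\prod e_i$ simple real solutions, and they persist for small $s$. Their number equals the Milnor number of $c$, so there are no other critical points close to $c$. \hfill $\Box$
\medskip

Fix such a small $s$. The polynomial $g=f_{s,1}$ is totally real and Morse, and it is a sum of polynomials in one variable. So its critical points form the grid $\U$ of Proposition \ref{pgrid}. The six points that arise from the site $(a_{1j_1},\dots,a_{nj_n})$ form the {\em block}
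$$\prod_{i=1}^n\{12j_i+5,\dots,12j_i+4+\nu_i\}\subset\U .$$

\subsection{Perturbations at the sites}
\label{ssecond}
The polynomial $f_{s,0}$ has the same 5-jets at the sites as $f_0$. Singularities $E_6$ are 4-determined, so $f_{s,0}$ has the same singularities there. Its other critical points are real and Morse by Lemma \ref{lsplit}.

By Hermite interpolation in each variable, the polynomials of degree less than $4k_i$ in each $x_i$ realize arbitrary 3-jets at all sites simultaneously. Their monomials satisfy $\sum\alpha_i/d_i\le\frac12$. The Jacobian ideal of a singularity $E_6$ contains $\m^4$. Therefore, adding these polynomials to $f_{s,0}$ gives a family in $\F$ that is a versal deformation of the whole collection of singularities at the sites. In particular, these singularities can be perturbed independently of each other.

Let $\sigma$ be any choice of one of the two perturbations of Lemma \ref{le6} at each site. We obtain a totally real Morse polynomial $f_\sigma\in\F$ that realizes this choice and is arbitrarily close to $f_{s,0}$. There are $2^{k_1\cdots k_n}$ choices $\sigma$.

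\subsection{The graphs of these polynomials}
\label{sgraphs}
We identify the vertex set of $\Gamma(f_\sigma)$ with $\U$. The critical points that do not come from sites are matched with the points of $\U$ outside the blocks, by following the deformation $f_{s,\tau}$. The six critical points near a site are matched with the points of its block in an arbitrary way.

\begin{lemma}
\label{lgraph}
1. Outside the blocks, the marks and the mutual adjacencies of vertices in $\Gamma(f_\sigma)$ are the same as in $\Gamma(g)$.

2. All neighbors in $\Gamma(f_\sigma)$ of a vertex of a block are at distance at most 1 from this block.

3. The collection of marks in a block determines the value of $\sigma$ at the corresponding site.
\end{lemma}

\noindent
{\it Proof.} All our polynomials are small perturbations of $f_0$, so we can regard their vanishing cycles as elements of $H(f_0)$. Let $c$ be a critical point of $f_0$ that is not a site. By Lemma \ref{lsplit}, the critical points close to $c$ remain real and Morse as we pass from $g$ to $f_{s,0}$ and then to $f_\sigma$. By \S\ref{stot}, their Morse indices and vanishing cycles do not change. This proves statement 1.

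If $c$ is a site, then the six vanishing cycles of $f_\sigma$ near $c$ generate $H_c(f_0)$, and so do the six cycles of $g$. Hence statement 2 follows from Proposition \ref{pgrid}. Statement 3 holds by the construction. \hfill $\Box$
\medskip

In particular, a vertex at distance at least 2 from all blocks has the same neighbors in $\Gamma(f_\sigma)$ as in $\Gamma(g)$. Its strong neighbors are exactly its lattice neighbors.

\subsection{Proof of Proposition \ref{pmany}}
\label{ssep}
Define two subsets of $\U$, the {\em border} and the {\em walls}:
$$\Sigma=\{u:\ u_i\le2\mbox{ for some }i\},$$
$$\W=\{u:\ u_i\in\{12j,\,12j+1\}\mbox{ for some }i\mbox{ and some }j=1,\dots,k_i+1\}.$$
Both are at distance at least 4 from all blocks, and $|\Sigma|\le\kappa$. The walls cut the rest of $\U$ into boxes, which we call {\em cells}. Each block lies in its own cell.

Fix a marked graph $\Gamma$. For each $\sigma$ such that $\Gamma(f_\sigma)\simeq\Gamma$, choose an isomorphism $\psi_\sigma:\Gamma(f_\sigma)\to\Gamma$, and regard it as a map defined on $\U$. We claim that $\sigma$ is determined by the restriction of $\psi_\sigma$ to $\Sigma$.

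First, this restriction determines $\psi_\sigma$ on $\W$. Since $n\ge2$, every point of $\W$ lies on a line of the grid that is parallel to a coordinate axis and contained in $\W$. The first two points of this line belong to $\Sigma$. Let $u,v,w$ be three consecutive points on it. Then $w$ is the only strong neighbor of $v$, other than $u$, that has no common strong neighbor with $u$ except $v$. This is clear for lattice neighbors, and it applies here because $v$ and its neighbors are at distance at least 3 from the blocks. This description uses only the marked graph and does not involve $\sigma$. So $\psi_\sigma(u)$ and $\psi_\sigma(v)$ determine $\psi_\sigma(w)$, and we can proceed along the line.

Next, the restriction of $\psi_\sigma$ to $\W$ determines the image of every cell. By Proposition \ref{pgrid} and Lemma \ref{lgraph}, no edge joins two different cells. So each component of $\Gamma\setminus\psi_\sigma(\W)$ lies in the image of one cell. Since $\Gamma$ is connected, this component is adjacent to some vertex $\psi_\sigma(w)$, $w\in\W$. The walls have thickness 2, so at most one cell is at distance 1 from $w$, and our component must lie in the image of that cell. Again this description does not involve $\sigma$.

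Thus we know the collection of marks in every cell. By statements 1 and 3 of Lemma \ref{lgraph} this determines $\sigma$, and the claim is proved.

It remains to count the possible restrictions to $\Sigma$. Order $\Sigma$ so that every point except the first is a lattice neighbor of an earlier one. The first point has at most $\mu$ possible images. The image of any point of $\Sigma$ has at most $2n$ strong neighbors in $\Gamma$, so every further point has at most $2n$ possible images. Hence at most $\mu(2n)^\kappa$ choices $\sigma$ give graphs isomorphic to $\Gamma$. \hfill $\Box$

\subsection{Proof of Theorem \ref{tpham} and of the lower bound in Theorem \ref{tglob}}
As $\min d_i\to\infty$, the logarithm of the number in Proposition \ref{pmany} equals
$$\left((8n)^{-n}\log2-o(1)\right)\mu ,$$
and $\log2>\frac12$. After rescaling, all polynomials $f_\sigma$ are small perturbations of $f_*$, and they can be included in one versal deformation. By Proposition \ref{pinv}, those with non-isomorphic graphs lie in different components of the local complement of the caustic. This proves Theorem \ref{tpham}.

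If all $d_i$ are equal to $d$, then $f_\sigma\in{\mathcal M}(n,d)$ and $\mu=(d-1)^n$. The global case of Proposition \ref{pinv} then gives the lower bound in Theorem \ref{tglob}. \hfill $\Box$

\section{Two remarks}

\subsection{Other forbidden singularities}
Lemma \ref{lfund} contains no genericity assumptions. Let us fix any real algebraic condition on the $k$-jet of a function at a point, a closed ball $K\subset\R^n$ and an open ball in the space of polynomials of degree at most $d$, both centered at the origin. The polynomials of this ball that satisfy the condition at no point of $K$ form a space of total Betti number at most $\exp(Cd^n)$. The constant $C$ depends only on $n$ and the condition.

\subsection{Limits of Theorem \ref{tloc}}
The theorem does not extend to conditions on pairs of points, such as the coincidence of two critical values. Already for $A_\mu$, the totally real morsifications with distinct critical values are classified by up-down permutations, whose number grows like $\mu!$ up to an exponential factor \cite{Asn}.

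Also, there is no exponential lower bound valid for all singularities. For the series $A_\mu$ and $D_\mu$ the complement of the caustic has only $O(\mu^2)$ components, see \cite{Vcau}.

\section{A few problems}

{\bf 1.} Does $d^{-n}\log M(n,d)$ have a limit as $d\to\infty$? Do the classes of totally real polynomials already give the same exponential rate as all classes?
\medskip

{\bf 2.} Can the constant in Theorem \ref{tloc} be chosen independently of $n$? Does the theorem hold for homology with finite coefficients? Our proof uses division by the order of the symmetric group.
\medskip

{\bf 3.} Is the number of components of the local complement of the caustic bounded by a polynomial in $\mu$ for singularities of bounded modality?
\medskip

{\bf 4.} Our invariant is defined only when all critical points are real. How many isotopy classes consist of polynomials of degree $d$ with few real critical points, or with none?

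\end{document}
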